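\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\FIXPa}{\mbox{FIXP$_a$}}

\title{Exact Complexity of the Hylland-Zeckhauser Scheme\\
with Three and Four Utility Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exact equilibrium of the Hylland-Zeckhauser scheme for one-sided matching markets can be found in strongly polynomial time if each agent uses two utility values. For arbitrary rational utilities, the problem was recently shown to be FIXP-complete. We determine what happens in between:
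\begin{enumerate}
\item The problem is FIXP-complete when all utilities come from any fixed set of four rationals, such as $\{0,1,2,3\}$.
\item Four is optimal. If each agent uses at most three values, some equilibrium has polynomially bounded Weil height. Hence this case is \emph{not} FIXP-hard under the separable linear reductions that define FIXP-completeness. No complexity assumption is needed.
\item Nevertheless, for any fixed set of three rationals, such as $\{0,\frac12,1\}$, getting within a small constant distance of equilibrium prices is \FIXPa-complete. The prices can also be forced to generate a field of exponential degree.
\end{enumerate}
\end{abstract}

\section{Introduction}

The scheme of Hylland and Zeckhauser \cite{HZ} assigns $n$ goods to $n$ agents by opening a market in probability shares. Every agent receives one artificial dollar and buys the best lottery she can afford. The outcome is envy-free and, with a suitable tie-breaking rule, Pareto optimal. Agents often report their utilities on a coarse scale, so it is natural to ask how the difficulty of running the scheme depends on the number of points on that scale.

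Vazirani and Yannakakis \cite{VY} solved the bivalued case in strongly polynomial time and placed the general problem in FIXP. They asked whether it is FIXP-hard, and they asked for the status of $\{0,\frac12,1\}$ utilities. Liu, Tao and Yan \cite{LTY} have answered the first question affirmatively. As for the second, trivalued markets are now known to have irrational equilibria \cite{YL} and to be PPAD-hard \cite{PSTV}. The obvious conjecture is that they are FIXP-complete too.

We show that this conjecture is false, that it becomes true with one more value, and that it is true for strong approximation, i.e., for finding a point close to an exact equilibrium. This classifies the problem for every fixed finite set $V\subset\Q$ of permitted utilities.

\begin{center}
\begin{tabular}{c|l|l}
$|V|$ & Exact equilibrium & Strong approximation\\
\hline
$\le 2$ & strongly polynomial \cite{VY} & polynomial \cite{VY}\\
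$3$ & in FIXP, not FIXP-hard (Theorem \ref{thm.nothard}) & \FIXPa-complete (Theorem \ref{thm.three})\\
$\ge 4$ & FIXP-complete (Theorem \ref{thm.four}) & \FIXPa-complete (Theorem \ref{thm.three})
\end{tabular}
\end{center}

\subsection{The role of the fourth value}

An agent who is willing to mix goods of three different values imposes a linear relation on their prices. If she uses only the values $0,a,1$, one of these goods must be free, and the relation reads $p=ap'$. It cannot connect a tiny price to a large one. So if both prices are tiny, they belong to a cluster of goods of tiny total worth, on which the agents spend nearly a positive whole number of dollars. This is impossible. The argument uses only algebraic identities, so it applies to every absolute value of a number field, including the $p$-adic ones. This leads to the height bound of Section \ref{sec.height}. A FIXP problem, in contrast, can have $2^{-2^k}$ as its only solution.

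With a fourth value, an agent can relate three positive prices, and this provides exact addition. The difficulty is that an agent who reads the price of a good also buys that good, and thereby disturbs it. In Section \ref{sec.four} we index goods by points of a lattice and choose the numbers of agents so that all disturbances cancel exactly. With three values we show instead, in Section \ref{sec.three}, that they can be cancelled up to any fixed order of the Taylor expansion. We then compute with doubly exponentially small price changes and amplify the answer.

\subsection{Related work}

The closest result is the FIXP-completeness theorem of \cite{LTY}. It is stated for arbitrary rational utilities and does not fix a set of values. It holds even if only the allocation is requested, whereas our reductions read prices. Like theirs, our proof passes through quadratic equations and sign conditions on a box, but the markets are different. A second proof of membership in FIXP appears in \cite{FHHH}.

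Weak approximation, where the equilibrium conditions may be slightly violated, is in PPAD \cite{VY}. Chen, Chen, Peng and Yannakakis \cite{CCPY} proved it PPAD-hard with four values per agent, and Panageas, Shein, Taherijam and Vazirani \cite{PSTV} did so for every fixed set $\{0,a,1\}$. For constant error, see \cite{BLXZ,PSTV}. We borrow from \cite{CCPY,PSTV} the use of groups of identical goods, of indifferent agents to fix price ratios, and of auxiliary agents to confine a price to an interval. Their gadgets are accurate to first order, which suffices for PPAD but not here. The trivalued irrational example of Yan and Liu \cite{YL}, as reported in \cite{PSTV}, has five agents.

Creating doubly exponentially small numbers by repeated squaring, and amplifying them again, goes back to Etessami and Yannakakis \cite{EY}; see also \cite{EHMS}. Miltzow and Schmiermann \cite{MS} work at such a scale in order to make Taylor errors harmless, and we do the same.

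\section{The Hylland-Zeckhauser Scheme}

An instance has $n$ agents, $n$ goods and rational utilities $u_{ij}$. A \emph{bundle} for agent $i$ is a probability vector $x_i$ over the goods. Its \emph{value} is $\sum_j u_{ij}x_{ij}$ and its \emph{cost} at prices $p$ is $\sum_j p_jx_{ij}$. A bundle is \emph{optimal} if it has maximum value among the bundles of cost at most $1$.

\begin{definition}
A pair $(x,p)$ is an \emph{equilibrium} if the matrix $x$ is doubly stochastic, $\min_jp_j=0$, and every $x_i$ is optimal. It is \emph{thrifty} if, moreover, every $x_i$ is a cheapest optimal bundle.
\end{definition}

The normalization $\min_jp_j=0$ is the customary one. Some authors include thriftiness in the definition of equilibrium. All our results hold under both conventions.

\begin{theorem}[\cite{HZ,VY}]\label{thm.known}
Every instance has a thrifty equilibrium, and computing one is in FIXP.
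\end{theorem}

The conditions are semialgebraic over $\Q$, so some thrifty equilibrium has algebraic coordinates. Increasing affine changes of an agent's utilities do not affect equilibria. We therefore assume that her utilities lie in $[0,1]$ and that the largest is $1$. An instance is \emph{trivalued} if the utilities of each agent $i$ then lie in a set $\{0,a_i,1\}$ with $0<a_i<1$. Every instance in which each agent uses at most three values can be put in this form.

\section{Properties of Optimal Bundles}

Fix prices with minimum $0$. An agent is \emph{satiated} if some good of value $1$ costs at most $1$. Such an agent buys only goods of value $1$. For the others we use the dual LP, as in \cite{VY}.

\begin{lemma}\label{lem.dual}
If $i$ is not satiated, there are $\alpha_i>0$ and $\mu_i\ge0$ such that $\alpha_ip_j+\mu_i\ge u_{ij}$ for all $j$. Her optimal bundles are the bundles of cost exactly $1$ supported on goods for which equality holds. In particular, she buys a good of value $0$ only if it is free.
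\end{lemma}

\begin{proof}
Take optimal dual variables $\alpha_i\geq 0$ and $\mu_i$ for the cost and size constraints. If $\alpha_i=0$, the optimum is $\mu_i\ge1$, so $i$ is satiated. The constraint for a free good gives $\mu_i\ge0$. The rest is complementary slackness.
\end{proof}

Let
\[ \xi(p,h)=\frac{1-p}{h-p}. \]
This is the amount of a good of price $h$ in a mixture of cost $1$ with a good of price $p$. For $p<1<h$, both partial derivatives of $\xi$ are negative.

\begin{lemma}\label{lem.demand}
Suppose an agent has a single good $w$ of value $1$, up to identical copies, and $p_w>1$. Suppose that all her other goods of positive value cost less than $1$, and that some good of value $0$ is free. Then her optimal bundles are the convex combinations of the bundles
\[ \xi(p_j,p_w)\text{ units of }w,\qquad 1-\xi(p_j,p_w)\text{ units of }j, \]
over the goods $j\ne w$ that maximize $(p_w-p_j)/(1-u_j)$. If $p_w$ alone rises, every new optimal bundle contains strictly less of $w$ than every old one.
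\end{lemma}

\begin{proof}
An optimal bundle costs $1$, so it contains $w$. Hence the line $\alpha p+\mu$ of Lemma \ref{lem.dual} passes through $(p_w,1)$. It also passes through another point $(p_j,u_j)$ and lies weakly above all of them. This gives the first claim.

Let $j$ be a maximizer at $p_w$, and $k$ one at $p_w'>p_w$. Comparing slopes gives $u_k\ge u_j$. Since $j$ is a maximizer at $p_w$, it follows that $p_k\ge p_j$. Hence $\xi(p_k,p'_w)<\xi(p_j,p_w)$.
\end{proof}

\section{Equilibria of Small Height for the Trivalued Case}\label{sec.height}

We recall some facts on heights \cite[Chapter 1]{BG}. Let $\F\subset\R$ be a number field. For each place $v$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and let $d_v=[\F_v:\Q_v]/[\F:\Q]$. The \emph{height} of $t\in\F$ is $\hgt(t)=\sum_vd_v\log\max\{1,|t|_v\}$.
\begin{itemize}
\item A fraction $r/s$ in lowest terms has height $\log\max\{|r|,|s|\}$.
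\item For $t\ne0$ we have $\hgt(t)=\hgt(1/t)=\frac12\sum_vd_v\bigl|\log|t|_v\bigr|$ and $|t|\ge e^{-[\F:\Q]\hgt(t)}$.
\item Both $\hgt(tt')$ and $\hgt(t+t')$ are at most $\hgt(t)+\hgt(t')+\log2$. The height of an $m\times m$ determinant is at most $\log m!$ plus the sum of the heights of its entries.
\end{itemize}
We say that a height is \emph{small} if it is bounded by a fixed polynomial in the length of the instance.

Fix a trivalued instance and a thrifty equilibrium $(x,p)$ with coordinates in $\F$. The distinct positive prices will be called \emph{levels}. There are three types of agents.

\textbf{Simple agents} buy goods of one price only. By thriftiness, all satiated agents are simple. All agents who are not simple spend exactly $1$.

\textbf{Grounded agents} are not simple and buy a free good. By Lemma \ref{lem.dual}, such an agent buys at one level, or at two levels whose ratio is $a_i$. We call these levels \emph{anchored}.

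\textbf{Links} are the remaining agents. A link buys no good of value $0$, so she buys at exactly two levels $\pi,\pi'$, on opposite sides of $1$. The amount she buys at $\pi$, called her \emph{share} there, is $(\pi'-1)/(\pi'-\pi)\in(0,1)$.

\textbf{Notation:} $S_\pi\ge0$ is the number of goods of price $\pi$ minus the number of simple agents who buy at $\pi$. Let $A$ be $n!$ times the product of the numerators and denominators of all the $a_i$. Put $\epsilon_v=|A|_v$ for finite $v$ and $\epsilon_v=1/(6A)$ for infinite $v$. Then $\epsilon_v\le|a_i^{\pm1}|_v$, and
\[ B:=\sum_vd_v\log(1/\epsilon_v)=\log(6A^2) \]
is polynomially bounded. Call $t$ \emph{negligible} at $v$ if $|t|_v<\epsilon_v$ for finite $v$, or $|t|_v<3\epsilon_v$ for infinite $v$. By the choice of $\epsilon_v$:
\begin{equation}\label{eq.negl}
\text{no integer $I$ with $0<|I|\le n$ is a sum of at most $2n$ negligible numbers.}
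\end{equation}

\begin{lemma}\label{lem.anchored}
Every anchored level has height at most $(n+1)B$.
\end{lemma}

\begin{proof}
Let $\pi_0$ be anchored. It suffices to show that $|\pi_0|_v\ge\epsilon_v^{n+1}$ for every $v$. Otherwise $|\pi_0|_v\le\epsilon^{n+1}$ for some $\epsilon<\epsilon_v$. There are fewer than $n$ other levels, so one of the intervals $(\epsilon^{j+1},\epsilon^j]$, $1\le j\le n$, contains no $|\pi|_v$. Let $W$ be the set of levels with $|\pi|_v\le\epsilon^{j+1}$. For $\pi\in W$ and a level $\pi'\notin W$ we have $|\pi|_v<\epsilon$ and $|\pi/\pi'|_v<\epsilon$. In particular, no grounded agent has one level in $W$ and one outside.

Let $I$ be the number of non-simple agents all of whose levels lie in $W$. Since $\pi_0\in W$, we have $1\le I\le n$. Counting the money spent on the levels in $W$ gives
\[ I=\sum_{\pi\in W}S_\pi\,\pi\;-\sum_{\text{links with }\pi\in W,\ \pi'\notin W}\frac{\pi-\pi/\pi'}{1-\pi/\pi'} . \]
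As $\sum S_\pi\le n$, the right side is a sum of at most $2n$ negligible numbers. This contradicts \eqref{eq.negl}.
\end{proof}

\begin{lemma}\label{lem.share}
The shares of every link have small height.
\end{lemma}

\begin{proof}
Regard the links as edges of a graph on the levels, and let $C$ be a connected component with an edge. Write $q=\pi-1$ for $\pi\in C$; note that $q\neq 0$. Fix $v$ and sort $C$ by $|q|_v$. Suppose that two consecutive values have ratio less than $\epsilon_v$. This gap splits $C$ into a lower and an upper part. We claim that each part contains an anchored level.

Suppose that the part $U$ contains none. Let $c\ge1$ be the number of links crossing the gap. Only simple agents and links buy at the levels in $U$, so counting quantities gives
\[ I:=\sum_{\pi\in U}S_\pi-\#\{\text{links inside }U\}=\sum_{\text{links with }\pi\in U,\ \pi'\notin U}\frac{q'}{q'-q}. \]
As real numbers, the terms on the right lie in $(0,1)$. Hence the integer $I$ satisfies $0<I<c\le n$. If $U$ is the upper part, each term is negligible at $v$. If $U$ is the lower part, each term differs from $1$ by a negligible number. So $I$ or $I-c$ contradicts \eqref{eq.negl}, proving the claim.

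Thus all such gaps lie between anchored levels. For any $\pi,\pi'\in C$ it follows that
\[ \bigl|\log|q/q'|_v\bigr|\le n\log(1/\epsilon_v)+\sum_{\text{anchored }\pi''\in C}\bigl|\log|q''|_v\bigr| . \]
Multiply by $d_v$, sum over $v$, and apply Lemma \ref{lem.anchored}. We find that $q/q'$ has small height, and so does the share $1/(1-q/q')$.
\end{proof}

Other coordinates of $(x,p)$ may vary continuously and have large height. We remove this freedom by passing to vertices of two polyhedra.

\begin{theorem}\label{thm.height}
If a trivalued instance has a thrifty equilibrium with coordinates in a number field $\F$, then it has one whose coordinates lie in $\F$ and have small height. In particular, every trivalued instance has a thrifty equilibrium of small height.
\end{theorem}

\begin{proof}
Consider the polytope of doubly stochastic matrices $x'$ such that the support of $x'$ lies in that of $x$, each grounded agent spends exactly $1$ at prices $p$, and each link has the same shares as in $x$. It contains $x$. By Lemma \ref{lem.dual}, each of its points forms a thrifty equilibrium with $p$. Its coefficients have small height by Lemmas \ref{lem.anchored} and \ref{lem.share}. By Cramer's rule, a vertex $x'$ has coordinates in $\F$ of small height.

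Fix a good $z$ with $p_z=0$. Consider the following system in the unknowns $p'\ge0$, $\beta\ge0$ and $\nu$:
\begin{align*}
&p'_z=0,\\
&p'_j\ge\beta_iu_{ij}+\nu_i, &&\text{with equality if }x'_{ij}>0,\\
&\textstyle\sum_jx'_{ij}p'_j\le1, &&\text{with equality if $i$ is not satiated at $p$.}
\end{align*}
It has a solution with $p'=p$. For a satiated agent take $\beta_i$ large and $\beta_i+\nu_i$ equal to the price she pays. For the others take $\beta_i=1/\alpha_i$ and $\nu_i=-\mu_i/\alpha_i$. The polyhedron contains no line, so it has a vertex, again in $\F$ and of small height.

At this vertex, $(x',p')$ is a thrifty equilibrium. An agent who was satiated holds cheapest goods of value $1$, within her budget. Any other agent has $\beta_i>0$, since $\beta_i=0$ would give $\nu_i=1$ and $p'_z\ge1$. Hence every bundle at least as valuable as $x'_i$ costs at least $1$, and every more valuable one costs more.
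\end{proof}

\section{The Classes FIXP and \texorpdfstring{FIXP$_a$}{FIXPa}}

FIXP \cite{EY} consists of the real-valued search problems that reduce to finding a fixed point of a self-map of a cube, given by a circuit over $+,-,*,/,\max,\min$ and rational constants. The reductions are \emph{separable linear} (SL). Instances are mapped in polynomial time, and every solution $t$ of the new instance must yield a solution of the old one with coordinates $r_it_{j(i)}+s_i$. The indices $j(i)$ and the rationals $r_i,s_i$ are computed in polynomial time.

\FIXPa\ is the corresponding class of discrete problems. The task is to output a rational point within a given $\ell_\infty$ distance, written in binary, of an exact solution, and the reductions are ordinary polynomial time ones. Three-player Nash equilibrium is complete for FIXP, and its strong approximation is complete for \FIXPa. The problems PosSLP and Square Root Sum reduce to the latter \cite{EY}.

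\begin{theorem}\label{thm.nothard}
Computing an equilibrium of a trivalued instance is not FIXP-hard under SL reductions.
\end{theorem}

\begin{proof}
A circuit with $k$ squarings computes the constant map on $[0,1]$ with value $2^{-2^k}$. Its only fixed point has height $2^k\log2$. An SL reduction, applied to the equilibrium of Theorem \ref{thm.height}, would show that this height is polynomial in $k$.
\end{proof}

For the hardness results we use a convenient normal form. Write $t_+=\max\{t,0\}$ and
\[ \clip_\delta(t)=t_+-(t-\delta)_+ . \]
For $\delta\ge0$ this is the point of $[0,\delta]$ nearest to $t$. For every $\delta$ we have $|\clip_\delta(t)|\le|\delta|$.

\begin{definition}
A \emph{quadratic system} consists of polynomials $P_1,\dots,P_N\in\Z[x_1,\dots,x_N]$ of degree at most two. The absolute values of the coefficients of each $P_i$ sum to at most $9$, and each variable occurs in at most five of the polynomials. A \emph{solution} is a point $x\in[0,1]^N$ such that $P_i(x)>0$ implies $x_i=1$, and $P_i(x)<0$ implies $x_i=0$. A \emph{sketch} is a vector $\beta\in\{0,1\}^N$ such that, for some solution $x$, we have $\beta_i=x_i$ whenever $x_i\in\{0,1\}$.
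\end{definition}

For any $t>0$, the solutions are the fixed points of the map $x\mapsto(\clip_1(x_i+tP_i(x)))_i$.

\begin{lemma}\label{lem.source}
Finding a solution of a quadratic system is FIXP-hard. Finding a sketch is \FIXPa-hard.
\end{lemma}

\begin{proof}
Each of the choices $-x_i$, $1-x_i$, $x_j-x_i$, $x_j+x_k-2x_i$ and $x_jx_k-x_i$ for $P_i$ forces $P_i=0$. So we can compute copies, averages, products and dyadic constants in $[0,1]$. Trees of copies keep the number of occurrences bounded.

Take a three-player game and rescale its payoffs to dyadic numbers in $[0,1]$. Create a variable $x_{is}$ for each strategy $s$ of player $i$, and a variable $z_i$ for each player. For a large enough power of two $M$, compute
\[ U_{is}=\frac14+\frac1{2M}\sum_{s',s''}\mathrm{payoff}_i(s,s',s'')\,x_{i's'}x_{i''s''}\in\Bigl[\frac14,\frac34\Bigr], \]
where $i',i''$ are the other players. Give $x_{is}$ the polynomial $U_{is}-z_i$. Give $z_i$ the difference of two variables computing $\frac1M\sum_sx_{is}$ and $\frac1M$.

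If $\sum_sx_{is}>1$, then $z_i=1$ and all $x_{is}$ are $0$. If $\sum_sx_{is}<1$, then $z_i=0$ and all $x_{is}$ are $1$. Both are absurd, so $x_i$ is a mixed strategy. If $x_{is}>0$ and $s'\ne s$, then $x_{is'}<1$, so $U_{is'}\le z_i\le U_{is}$. Hence $x$ is a Nash equilibrium.

For the second claim, let $t_0$ be a copy of one of the $x_{is}$. For $0\le k<m$, add a variable $s_k$ with polynomial $2t_k-1$, and a variable $t_{k+1}$ with polynomial $2t_k+s_k(2-4t_k)-t_{k+1}$. Then $t_{k+1}=2\min\{t_k,1-t_k\}$. If a sketch assigns $0$ to $s_k$, then $t_k=t_{k+1}/2$. If it assigns $1$, then $t_k=1-t_{k+1}/2$. (For $t_k=\frac12$ both equations hold.) So the sketch determines $t_0$ to within $2^{-m}$. We do this for every $x_{is}$.
\end{proof}

The next lemma is a standard ``almost implies near'' statement; cf.\ \cite{EY,EHMS}.

\begin{lemma}\label{lem.near}
There is a polynomial $\kappa$ with the following property. If $x\in[0,1]^N$ satisfies $|x_i-\clip_1(x_i+P_i(x))|<2^{-2^{\kappa(N)}}$ for all $i$, then $x$ is at distance less than $\frac14$ from a solution.
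\end{lemma}

\begin{proof}
By compactness, the positive tolerances for which the conclusion holds form an interval $(0,\epsilon^*]$ with $\epsilon^*>0$, or all of $(0,\infty)$. This set is defined by a formula with two quantifier blocks, $O(N)$ variables, and $O(N)$ polynomials of bounded degree with bounded integer coefficients. Quantifier elimination \cite[Theorem 14.16]{BPR} yields an equivalent quantifier-free formula whose integer coefficients have $2^{N^{O(1)}}$ bits. The endpoint $\epsilon^*$ is a root of one of its nonzero polynomials, and the bound follows.
\end{proof}

\section{Markets That Compute}\label{sec.gadgets}

From now on the set of values is $\{0,a,1\}$ or $\{0,a,b,1\}$, with fixed rationals $0<a<b<1$. Constants may depend on this set. All norms are $\ell_\infty$ norms.

\subsection{Weighted markets}

We describe a market by goods with positive rational supplies and \emph{classes} of identical agents with positive rational weights. Unspecified utilities are $0$. To obtain an instance, multiply by a common denominator, make copies, and add \emph{fillers}, valued at $0$ by everyone, until there are as many goods as agents.

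Each class has exactly one good of value $1$, its \emph{top}. Tops are called \emph{high} goods, and no class gives them an intermediate value. The other goods, apart from fillers, are \emph{low}. In all our markets, the supply of a high good is less than the weight of the classes whose top it is. Also, the total supply is less than the total weight, so fillers are present.

\begin{lemma}\label{lem.weighted}
In every equilibrium of such a market, high goods cost more than $1$ and no agent is satiated. Copies of a good have equal prices, fillers are free, and the equilibrium is thrifty.
\end{lemma}

\begin{proof}
If a copy of a high good cost at most $1$, all classes with that top would buy nothing else, exceeding the supply. So Lemma \ref{lem.dual} applies to every agent. It shows that only cheapest copies are bought, that fillers are bought only at price $0$, and that all optimal bundles cost $1$. Since every good is sold, the claims follow.
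\end{proof}

The \emph{excess demand} $Z_j$ of a part of the market is the amount of $j$ bought by those of its classes that value $j$, minus the supply of $j$ that this part provides. The excess demand of the whole market is at most $0$, and it is $0$ if $p_j>0$.

Each low good $j$ has a rational \emph{base price} $p_j^*\in(a,1)$. Its \emph{deviation} is $y_j=p_j-p_j^*$. The goods that represent variables will all have the same base price $L$.

\subsection{Clamps}

\begin{lemma}\label{lem.private}
Consider a class of weight $1$ that values a low good $j$ at $a$. Let its top $w$ have supply $\sigma\in(0,1)$ and be valued by nobody else. In equilibrium, the class buys
\[ \clip_{1-\sigma}(1/p_j-\sigma/a) \]
units of $j$, where $1/0$ is read as $+\infty$ and is clipped to $1-\sigma$. If it values two low goods at $a$, it buys this total amount, computed at the smaller price, and only of goods having that price.
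\end{lemma}

\begin{proof}
Let $d\le1-\sigma$ be the amount bought. The budget gives $\sigma p_w+dp_j=1$. The line of Lemma \ref{lem.dual} passes through $(p_w,1)$ and has $\mu\ge0$.

If $p_j>ap_w$, then $j$ lies strictly below the line, so $d=0$ and $1/p_j<\sigma/a$. If $p_j=ap_w$, the budget gives $d=1/p_j-\sigma/a$. If $p_j<ap_w$, then $\mu>0$ and no good of value $0$ is bought. So $d=1-\sigma$, and the budget gives $1/p_j-\sigma/a>1-\sigma$. The last claim follows in the same way.
\end{proof}

Let $r^\pm=p_j^*\pm\omega$ lie in $(a,1)$. A \emph{clamp} of width $\omega$ on $j$ consists of two such classes, each scaled to weight $M$. Their parameters are given by $\sigma^-=a/r^-$ and $1-\sigma^++\sigma^+/a=1/r^+$. The clamp also supplies $M(1-\sigma^+)$ units of $j$. Its excess demand for $j$ is
\[ M\clip_{1-\sigma^-}(1/p_j-1/r^-)-M\clip_{1-\sigma^+}(1/r^+-1/p_j). \]

Every low good will carry one clamp, and from now on $Z_j$ excludes the clamp. Let $\omega>0$. We take $M$ to be a large multiple, depending on $\omega$ and $p_j^*$, of the total weight and supply of everything else that involves $j$. Then every equilibrium satisfies
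\begin{equation}\label{eq.clamp}
|y_j|\le2\omega,\qquad |y_j|\le\omega\ \Rightarrow\ Z_j=0,\qquad |y_j|>\omega\ \Rightarrow\ Z_jy_j>0 .
\end{equation}
If $|y_j|\le\omega$, we say that the clamp is \emph{idle}.

With four values, the market also contains a \emph{frame} of two shared goods. The low good $L_0$ has base price $L$ and a clamp of width $0$ and weight $M$. The high good $H_0$ has a base price $H>1$. It is held in place by a class of weight $M$ that values nothing else and supplies $M/H$ units of it; this class is also excluded from $Z$. Near the base price $p^*$, either device has excess demand $M(1/p-1/p^*)$. So if $M$ is a large multiple of the other weights and supplies involved, the \emph{frame error} $\theta=\max\{|p_{L_0}-L|,|p_{H_0}-H|\}$ satisfies
\begin{equation}\label{eq.frame}
\theta=O\bigl(\max\{|Z_{L_0}|,|Z_{H_0}|\}/M\bigr).
\end{equation}
With three values there is no frame, and we put $\theta=0$.

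\subsection{Gadgets and gates}

A \emph{gadget} is a fixed finite part of a market with some distinguished low goods, its \emph{terminals}. Its other goods, apart from the frame, are \emph{private}: no class outside the gadget and its clamps values them. Each private low good $j$ has a clamp of width $c_j\eta$, where $c_j$ belongs to the gadget and $\eta$ is a parameter. Unless stated otherwise, each class has a \emph{base bundle}, optimal at the base prices. The gadget supplies the weighted sum of these bundles, fillers excepted.

Every assertion about a gadget has the following meaning. For all sufficiently small $\eta$, it holds in every equilibrium of every market containing the gadget in which $\theta\le\eta^2$ and the vector $y$ of terminal deviations has $\|y\|\le2\eta$. Implied constants do not depend on $\eta$. No class will value two terminals, so we may let two terminals be the same good and add their excess demands.

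Define
\[ \err=\|y\|^6\quad\text{with three values},\qquad \err=\theta\quad\text{with four values}. \]

\begin{definition}\label{def.compute}
Let $G$ be a function of the deviations of some \emph{input} terminals. A gadget with one further terminal $v$, its \emph{output}, \emph{computes} $G$ if:
\begin{enumerate}
\item Its clamps are idle, and $Z_u=O(\err)$ for every input $u$.
\item $Z_v=\phi\cdot(G-y_v)+O(\err)$ for some $\phi\in[\frac12,2]$.
\item With four values, $\sum_jZ_j=0$ and $\sum_jp_jZ_j=O(\theta)$, where $j$ ranges over the terminals and the frame.
\end{enumerate}
\end{definition}

The following proposition is proved for four values in Section \ref{sec.four} and for three values in Section \ref{sec.three}.

\begin{proposition}\label{prop.basic}
For all rational linear forms $f,g$ in the inputs, there is a gadget that computes $f/(1+g)$, with
\[ Z_v=\frac{f-(1+g)y_v}{1-y_v^2}+O(\err). \]
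\end{proposition}

\begin{lemma}\label{lem.gates}
Every function composed of $t\mapsto t_+$ and rational polynomials without constant term is computed by a gadget.
\end{lemma}

\begin{proof}
\emph{Composition.} Let $G_1,G_2$ be computed by gadgets, vanish at $0$, and be Lipschitz near $0$. Use the output $z$ of the first gadget as an input of the second. Make $z$ private, with a clamp of width $c\eta$, and run both gadgets with parameter $c\eta$. Let $\err'$ be the error term with $z$ counted as a terminal. Then
\[ Z_z=\phi\cdot(G_1-y_z)+O(\err'). \]
Here $G_1=O(\eta)$, with a constant independent of $c$, and $\err'=O(\eta^2)$. For large $c$ and small $\eta$, \eqref{eq.clamp} shows that the new clamp is idle. Hence $y_z=G_1+O(\err')$. With three values this gives $y_z=O(\|y\|)$, so in both cases $\err'=O(\err)$. Condition 3 is preserved because the total $Z_z$ is $0$. So the composition is computed.

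\emph{Products.} We have $st=t/\bigl(1-s/(1+s)\bigr)-t$, so products, and hence polynomials, are compositions of the functions in Proposition \ref{prop.basic}.

\emph{Positive part.} Let $t$ be the input. Take private goods $z,z'$ with base price $L$ and clamps of the same width $c\eta$, for large $c$. Attach the gadgets of Proposition \ref{prop.basic} that compute $t$ at $z$, compute $-t$ at $z'$, and copy $z$ to the output. Add a class as in Lemma \ref{lem.private} that values $z$ and $z'$. Choose its $\sigma$ small and its weight $1/(1-\sigma)$, so that it buys exactly one unit of the cheaper good. Supply one more unit of $z'$. If the class buys $\lambda$ units of $z$, then
\[ Z_z=\frac{t-y_z}{1-y_z^2}+\lambda+O(\err'),\qquad Z_{z'}=\frac{-t-y_{z'}}{1-y_{z'}^2}-\lambda+O(\err'), \]
where $\err'$ counts $z,z'$ as terminals. There are three cases.
\begin{itemize}
\item If $y_z<y_{z'}$, then $\lambda=1$ and $Z_z>0>Z_{z'}$. By \eqref{eq.clamp}, $y_z>0>y_{z'}$, a contradiction.
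\item If $y_z>y_{z'}$, then $\lambda=0$ and both clamps are idle as before. Up to $O(\err')$ we have $y_z=t$ and $y_{z'}=-t$, and hence $t\ge0$.
\item If $y_z=y_{z'}$, then $Z_z+Z_{z'}=-2y_z/(1-y_z^2)+O(\err')$, so both clamps are idle. Up to $O(\err')$ we have $y_z=0$ and $t=-\lambda\le0$.
\end{itemize}
Thus $y_z=t_++O(\err')$, and $\err'=O(\err)$ as before. The added class moves demand only between goods of equal price, so Condition 3 holds.
\end{proof}

We also need one nonzero constant, $\rho=\eta/2$. Take the gadget of Proposition \ref{prop.basic} with $f=g=0$, and reduce the supply of its output $v$ by $s=\rho/(1-\rho^2)$. Then
\[ Z_v=\frac{1+\rho y_v}{(1-\rho^2)(1-y_v^2)}\,(\rho-y_v)+O(\err), \]
so Conditions 1 and 2 hold with $G=\rho$. With four values, we also add $s$ units of supply to the frame, split so that their average base price is $L+\rho$. Then $\sum_jZ_j=0$ and $\sum_jp_jZ_j=s(y_v-\rho)+O(\theta)$. We call this gadget the \emph{seed}.

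To \emph{implement} a list of rules $y_v\leftarrow G_v$, create for each variable $v$ a low good with base price $L$ and a clamp of width $\eta$. Then attach a gadget computing $G_v$ with output $v$. Our rules come from a fixed finite list, up to renaming variables. So $\eta$ can be a fixed rational, and all weights and supplies have a bounded common denominator.

For a quadratic system, we write $\tilde P_i(y,\delta)=\delta^2P_i(y/\delta)$. This is a quadratic form.

\section{FIXP-Completeness for Four Values}\label{sec.four}

Put $\gamma=(b-a)/(1-a)$. Choose rationals $L,H$ with
\[ a<L<aH,\qquad K:=(1-\gamma)L+\gamma H<1 . \]
This is possible because $K\to b$ as $(L,H)\to(a,1)$. Write $\gamma=\gamma_1/(\gamma_1+\gamma_2)$ with positive integers $\gamma_1,\gamma_2$.

We first construct the gadget of Proposition \ref{prop.basic}. Let it have $r$ terminals, and let $e_1,\dots,e_r$ be the unit vectors, with $e_v$ corresponding to the output. Choose an integer $Q\geq1$ such that the lattice $\Lambda=Q^{-1}\Z^r$ satisfies $\Z^r\subseteq\gamma_1\Lambda$ and $(H-L)e_v\in\gamma_2\Lambda$. Let $R=2\gamma_1\gamma_2+H$. For a large integer $T$, to be fixed below, put
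\begin{align*}
\mathcal B&=\{(\ell,m)\in\gamma_1\Lambda\times\gamma_2\Lambda:\ \|\ell\|,\|m\|\le R\},\\
\mathcal T&=\bigcup\ \{\mathcal B+(t,t):\ t\in\gamma_1\gamma_2\Lambda,\ \|t\|\le T\}.
\end{align*}

Each $\tau=(\ell,m)\in\mathcal T$ gives a class of weight $\lambda_\tau>0$. It values three goods $L_\ell,K_k,H_m$ at $a,b,1$ respectively, where $k=(1-\gamma)\ell+\gamma m$. Their base prices are $L,K,H$, and we call their subscripts their \emph{indices}. Goods with the same name are the same good. The goods $L_0,H_0$ are the frame, and $L_{e_1},\dots,L_{e_r}$ are the terminals. Define
\[ \Delta_\tau=p(K_k)-(1-\gamma)p(L_\ell)-\gamma p(H_m), \]
and let $n_\tau$ be the coefficient vector of this linear form.

Near the base prices, Lemma \ref{lem.demand} describes the demand of class $\tau$. It buys no filler, because $L<aH$. It mixes $H_m$ with $L_\ell$ if $\Delta_\tau>0$, and with $K_k$ if $\Delta_\tau<0$. If $\Delta_\tau=0$, both mixtures are optimal. They have equal size and cost, so they differ by a multiple of $n_\tau$. The base bundle is the midpoint of the two mixtures at the base prices.

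Given $p$, let $\tilde y_i=p(L_{e_i})-p(L_0)$, and define the \emph{intended prices}
\begin{gather*}
\hat p(L_\ell)=p(L_0)+\ell\cdot\tilde y,\qquad \hat p(H_m)=p(H_0)+m\cdot\tilde y,\\
\hat p(K_k)=(1-\gamma)p(L_0)+\gamma p(H_0)+k\cdot\tilde y .
\end{gather*}
They agree with $p$ on the terminals and the frame, and they make every $\Delta_\tau$ vanish. We give the private low goods clamps of width $c\eta$, with $c$ so large that their intended deviations are at most $c\eta$.

\begin{lemma}\label{lem.rigid}
For every vector $p$, we have $\|p-\hat p\|=O(\sum_\tau|\Delta_\tau|)$.
\end{lemma}

\begin{proof}
The map $p\mapsto p-\hat p$ is linear. So it suffices to show that $p=\hat p$ when all $\Delta_\tau$ vanish. Consider one translate of $\mathcal B$, which is a product of two lattice boxes. Let $e=e_i/Q$. The pairs $(\ell+\gamma_1e,m)$ and $(\ell,m+\gamma_2e)$ use the same good $K_k$. Hence
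\[ \frac{p(L_{\ell+\gamma_1e})-p(L_\ell)}{\gamma_1}=\frac{p(H_{m+\gamma_2e})-p(H_m)}{\gamma_2}. \]
Since $\ell$ and $m$ vary independently, both sides are constant. So on this translate, $p(L_\ell)$ and $p(H_m)$ are affine functions with the same linear part.

Neighboring translates share a good $H_m$, and a box of goods $L_\ell$ with at least two points in each direction. So the two affine functions are the same throughout $\mathcal T$. The frame and the terminals identify them with $\hat p$. The equations $\Delta_\tau=0$ then determine the prices of the $K_k$.
\end{proof}

\begin{lemma}\label{lem.ties}
For any fixed positive weights $\lambda_\tau$, we have $p=\hat p$, and the clamps of the gadget are idle.
\end{lemma}

\begin{proof}
By \eqref{eq.clamp}, all low goods are within $O(\eta)$ of their base prices. The same holds for each private high good $w$. Indeed, let $C$ be a large constant. At $p_w=H+C\eta$, every class with top $w$ has $\Delta_\tau<0$. It buys $\xi(K,H)+O(\eta)$ units of $w$, which is less than its base amount. By Lemma \ref{lem.demand}, demand stays below supply at all higher prices. Symmetrically, demand exceeds supply when $p_w\le H-C\eta$.

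Consequently, the average bundle of class $\tau$ is its base bundle plus $s_\tau n_\tau+O(\eta)$. Here $s_\tau\Delta_\tau=-s^*|\Delta_\tau|$, with $s^*=(1-\xi(K,H))/2>0$. Since $n_\tau\cdot(p-\hat p)=\Delta_\tau$, we obtain
\[ Z\cdot(p-\hat p)=-s^*\sum_\tau\lambda_\tau|\Delta_\tau|+O(\eta)\,\|p-\hat p\| . \]

Every term $Z_j(p_j-\hat p_j)$ on the left is nonnegative. It vanishes on the terminals and the frame, on private high goods, and on goods with idle clamps. On any other good, $|y_j|>c\eta$, so both factors have the sign of $y_j$. For small $\eta$, Lemma \ref{lem.rigid} now forces all $\Delta_\tau$ to vanish. Hence $p=\hat p$, and the clamps are idle by the choice of $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.basic} for four values]
By Lemma \ref{lem.ties}, $Z_j=0$ on private goods. The frame goods have index $0$. So the vector $F$ of excess demands at the terminals equals $\sum_jZ_j\cdot\mathrm{index}(j)$. Multiples of $n_\tau$ contribute nothing to this sum, so we may evaluate it as if class $\tau$ bought only $L_\ell$ and $H_m$.

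Put $\nu=\xi(L,H)$, $d=m-\ell$ and $c_\tau=\ell+\nu d$. The base bundle of class $\tau$ has average index $c_\tau$. Up to $O(\theta)$, its actual bundle has average index
\[ \ell+\frac{1-L-\ell\cdot y}{H-L+d\cdot y}\,d\;=\;c_\tau-\frac{c_\tau\cdot y}{H-L+d\cdot y}\,d . \]
Let $C_d$ be the sum of $\lambda_\tau c_\tau$ over the pairs with $m-\ell=d$. Then
\begin{equation}\label{eq.force}
F=-\sum_d\frac{C_d\cdot y}{H-L+d\cdot y}\,d+O(\theta).
\end{equation}
No filler is bought, so $\sum_jZ_j=0$. Each agent spends $1$, while her base bundle now costs $1+c_\tau\cdot y+O(\theta)$. Therefore
\begin{equation}\label{eq.money}
\sum_jp_jZ_j=-\Bigl(\sum_dC_d\Bigr)\cdot y+O(\theta).
\end{equation}

It remains to choose the weights. The finite set of differences $d$ does not depend on $T$. Translating a pair by $(t,t)$ preserves $d$ and adds $t$ to $c_\tau$. So for large $T$ and every $d$, the origin is interior to the convex hull of the corresponding $c_\tau$. Hence each $C_d$ can be made any prescribed rational vector, using strictly positive rational weights.

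The differences $0$ and $d^\pm=\pm(H-L)e_v$ all occur. Prescribe
\[ C_{d^\pm}\cdot y=\mp\tfrac12(f-y_v\pm g),\qquad C_0=-C_{d^+}-C_{d^-}, \]
and $C_d=0$ for all other $d$. Then \eqref{eq.money} gives Condition 3. Up to $O(\theta)$, \eqref{eq.force} becomes
\[ F=\Bigl(\frac{f-y_v+g}{2(1+y_v)}+\frac{f-y_v-g}{2(1-y_v)}\Bigr)e_v=\frac{f-(1+g)y_v}{1-y_v^2}\,e_v . \qedhere \]
\end{proof}

\begin{theorem}\label{thm.four}
For every fixed set $V$ of at least four rationals, computing an equilibrium of an instance with utilities in $V$ is FIXP-complete under SL reductions.
\end{theorem}

\begin{proof}
Membership is Theorem \ref{thm.known}. For hardness we may assume $V=\{0,a,b,1\}$. Given a quadratic system, implement the rules
\[ \delta\leftarrow\rho,\qquad y_i\leftarrow\clip_\delta\bigl(y_i+\tilde P_i(y,\delta)\bigr)\quad(1\le i\le N). \]
Give the frame weight $M=CN^2$, for a large integer constant $C$. The instance has polynomial size. Consider any equilibrium.

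The excess demands at the frame are $O(N)$. By \eqref{eq.frame}, $N\theta=O(1/C)$, which we make much smaller than $\eta^2$. So all the gadgets behave as specified, and each variable $v$ has total excess demand
\[ Z_v=\phi_v\cdot(G_v-y_v)+O(N\theta). \]
Since $\rho=\eta/2$, \eqref{eq.clamp} shows that the clamp on $\delta$ is idle, and $\delta=\rho+O(N\theta)$. The other rules have $|G_v|\le|\delta|$, so their clamps are idle too. Thus $Z_v=0$ for every variable.

Now add Condition 3 over all gadgets, including its version for the seed. Only the frame terms survive:
\[ Z_{L_0}+Z_{H_0}=0,\qquad p_{L_0}Z_{L_0}+p_{H_0}Z_{H_0}=O(N\theta). \]
The two prices differ by at least a constant, so both excess demands are $O(N\theta)$. Then \eqref{eq.frame} gives $\theta=O(N\theta/M)$, and hence $\theta=0$.

All rules therefore hold exactly. The numbers $x_i=y_i/\rho=(p_i-L)/\rho$ satisfy $x_i=\clip_1(x_i+\rho P_i(x))$, so they solve the quadratic system. This is an SL reduction, and Lemma \ref{lem.source} completes the proof.
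\end{proof}

\section{Strong Approximation for Three Values}\label{sec.three}

Let $L=(1+a)/2$. We say that a gadget \emph{realizes} a map $F$ if its clamps are idle and the excess demands at its terminals are exactly $F(y)$. Here $F$ must be analytic at $0$, with $F(0)=0$ and rational Taylor coefficients. For the moment, terminals may have any rational base prices in $(a,1)$. Realizable maps are closed under sums and positive rational multiples. They are also closed under the following operation.

\begin{lemma}\label{lem.elim}
Let $(F(y,z),F_z(y,z))$ be realizable, where $z$ is the deviation of one terminal, and suppose that $\partial F_z/\partial z<0$ at $0$. Let $z=\varphi(y)$ be the local solution of $F_z=0$. Then $F(y,\varphi(y))$ is realizable.
\end{lemma}

\begin{proof}
Make the terminal private, with a clamp of width $c\eta$. For large $c$ and small $\eta$, we have $zF_z<0$ whenever $c\eta<|z|\le2c\eta$ and $\|y\|\le2\eta$. By \eqref{eq.clamp} the clamp is idle. So $F_z=0$, and $z=\varphi(y)$.
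\end{proof}

Our primitive gadgets have a single private good $w$, which is high and has a rational base price $h>1$. Each class has top $w$ and values at most one terminal $u$, at $a$. The class is \emph{linked} to $u$ if $p_u^*<ah$; near the base prices it then buys $\xi(p_u,p_w)$ units of $w$ and fills up with $u$. It is \emph{tied} to $u$ if $p_u^*=ah$; its base bundle is then the midpoint of its two extreme optimal bundles.

By Lemma \ref{lem.demand}, at most one price clears $w$ once the terminal prices are given. If no class is tied, the implicit function theorem supplies this price. If one class is tied to $u$, the price is $p_u/a$, because at that price the tied class can absorb any small imbalance. Its budget then determines its purchase of $u$. We use four such gadgets, with classes of weight $1$ unless stated otherwise.

\textbf{Type 1:} One class, tied to $u$. Then $Z_u=1/p_u-1/p_u^*$, which has negative derivative.

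\textbf{Type 2:} One class linked to $u$, and one of weight $\lambda$ that values only $w$. The clearing condition is
\[ 1/p_w-1/h+\lambda^{-1}\bigl(\xi(p_u,p_w)-\xi(p_u^*,h)\bigr)=0 . \]
As $\lambda\to\infty$, the Taylor coefficients of $Z_u$ therefore tend to those of $\xi(p_u^*,h)-\xi(p_u,h)$. The $j$-th of these is $(h-1)/(h-p_u^*)^{j+1}$. In particular, the derivative is positive for large $\lambda$.

\textbf{Type 3:} Two classes, linked to $u$ and $z$ respectively. Raising $p_u$ lowers $p_w$, and this lowers the demand $1-\xi(p_z,p_w)$ for $z$. So $\partial Z_z/\partial p_u<0$, and likewise $\partial Z_u/\partial p_z<0$.

\textbf{Type 4:} One class tied to $u$ and one linked to $z$, where $p_z^*<p_u^*$. Up to additive constants,
\[ Z_z=-\xi(p_z,p_u/a),\qquad Z_u=1/p_u+\xi(p_z,p_u/a)/a . \]
So $\partial Z_z/\partial p_u>0$ and $\partial Z_u/\partial p_z<0$.

\begin{lemma}\label{lem.linear}
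For terminals with base price $L$, every rational square matrix is the Jacobian at $0$ of a realizable map.
\end{lemma}

\begin{proof}
Types 1 and 2 let us change any diagonal entry of a Jacobian $J$ by any rational amount. So it suffices, for terminals $u\ne v$, to obtain $J_{uv}$ of either sign with $J_{vu}=0$.

Take a new terminal $z$ with base price in $(a,L)$. Join $z$ to $u$ by a positive combination of Types 3 and 4 with $J_{zu}=0$ and $J_{uz}<0$. Join $z$ to $v$ by Type 3 or Type 4, so that $J_{zv}$ has either desired sign. Use Type 1 to make $J_{zz}<0$, and eliminate $z$ by Lemma \ref{lem.elim}. The new off-diagonal entries are $-J_{uz}J_{zv}/J_{zz}$, which has either desired sign, and $-J_{vz}J_{zu}/J_{zz}=0$.
\end{proof}

\begin{lemma}\label{lem.jets}
Let $k,r\ge1$, and take $r$ terminals with base price $L$. Every rational polynomial map $\R^r\to\R^r$ of degree at most $k$ that vanishes at $0$ is the Taylor polynomial of order $k$ of a realizable map.
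\end{lemma}

\begin{proof}
We use induction on $k$, for all $r$ at once. The case $k=1$ is Lemma \ref{lem.linear}, so let $k\ge2$.

First we show that some realizable function of one variable has the form $\psi(z)=cz^k+O(z^{k+1})$ with $c\ne0$. Suppose not. Take two realizable functions that agree up to order $k-1$. By induction, we can add to both a realizable function that cancels these common terms. By our supposition, the two must then agree up to order $k$. So the $k$-th coefficient is a function of the first $k-1$. This function is defined on all of $\Q^{k-1}$ and is additive, hence linear. Thus all realizable coefficient vectors lie in a hyperplane of $\R^k$, and so do their limits. But the Type 2 limits $\bigl((h-1)/(h-L)^{j+1}\bigr)_{j=1}^k$, for $k$ different values of $h$, are linearly independent by Vandermonde's determinant. So $\psi$ exists.

Next fix a rational linear form $\ell(y)$, a coordinate $i$ and a sign. By Lemma \ref{lem.linear}, there is a gadget with an extra terminal $z$ whose linear part is $\ell(y)-z$ at $z$, is $\pm z$ at $i$, and is $0$ elsewhere. Add $\lambda\psi(z)$ at $z$, for a rational $\lambda\ge0$, and eliminate $z$. The added term changes the solution $\varphi(y)$ by $\lambda c\,\ell(y)^k+O(\|y\|^{k+1})$. So we realize
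\begin{equation}\label{eq.jet}
F_0(y)\pm\lambda c\,\ell(y)^ke_i+O(\|y\|^{k+1}),
\end{equation}
where $F_0$ depends on $\ell$, $i$ and the sign, but not on $\lambda$.

Let $\Phi$ be a real linear functional on polynomial maps of degree at most $k$ without constant term. Suppose that $\Phi$ is nonnegative on all realizable Taylor polynomials. Letting $\lambda\to\infty$ in \eqref{eq.jet}, with both signs, gives $\Phi(\ell^ke_i)=0$. Powers of rational linear forms span the homogeneous polynomials of degree $k$, so $\Phi$ depends only on the terms of lower degree. By induction these terms can be prescribed freely, and so $\Phi=0$.

Hence the realizable Taylor polynomials generate the whole space as a real convex cone. They are rational, so every rational point of the space is a nonnegative rational combination of finitely many of them.
\end{proof}

Lemma \ref{lem.jets} with $k=5$ proves Proposition \ref{prop.basic} for three values. Lemma \ref{lem.gates} and the seed are therefore available.

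Given a quadratic system and an integer $k\ge1$, we implement the following rules. The variables $\delta_j$ and $y_{1,j},\dots,y_{N,j}$ form \emph{layer} $j$.
\begin{align*}
\delta_0&\leftarrow\rho,\\
\delta_j&\leftarrow\delta_{j-1}^2 &&(1\le j\le k),\\
y_{i,k}&\leftarrow\clip_{\delta_k}\bigl(y_{i,k}+\tilde P_i(y_{1,k},\dots,y_{N,k},\delta_k)\bigr),\\
y_{i,j}&\leftarrow\clip_{\delta_j}\bigl(y_{i,j}+2y_{i,j+1}-\delta_{j+1}\bigr) &&(0\le j<k).
\end{align*}
The gadgets for the $\delta_j$, including the seed, are scaled by the factor $N$. This compensates for the fact that $\delta_j$ is an input of $O(N)$ gadgets. Each $y_{i,j}$ belongs to a bounded number of gadgets. The constants below are independent of $N$ and $k$.

\begin{lemma}\label{lem.layers}
In every equilibrium, each variable of layer $j$ obeys its rule up to an error $O(\delta_j^3)$. Moreover, $\delta_0=\rho+O(\rho^3)$, and $\frac12\delta_{j-1}^2\le\delta_j\le2\delta_{j-1}^2$ for $j\ge1$. In particular, $0<\delta_k\le2^{-2^k}$.
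\end{lemma}

\begin{proof}
Let $m_j\le2\eta$ be the largest absolute value in layer $j$, and put $m_{-1}=m_{k+1}=0$. Let $v$ be a variable of layer $j$. After division by $N$ if $v=\delta_j$, its total excess demand is
\[ \phi_v\cdot(G_v-y_v)+O(E_j),\qquad\text{where } E_j=\max\{m_{j-1},m_j,m_{j+1}\}^6=O(\eta^6). \]
The rules for the $\delta_j$ have $|G_v|\le\eta/2$, so their clamps are idle by \eqref{eq.clamp}. The other rules have $|G_v|\le|\delta_j|$, so their clamps are idle too. Hence $y_v=G_v+O(E_j)$ for every $v$, and
\begin{equation}\label{eq.layer}
m_j\le|\delta_j|+O(E_j),\qquad |\delta_j|\le m_{j-1}^2+O(E_j)\quad(j\ge1).
\end{equation}

We first show that $m_j\le m_{j-1}$, by downward induction on $j\ge1$. Given $m_{j+1}\le m_j$, \eqref{eq.layer} yields $m_j\le m_{j-1}^2+O(m_{j-1}^6+m_j^6)$. For small $\eta$ this implies $m_j\le2m_{j-1}^2\le m_{j-1}$. Consequently $E_j=m_{j-1}^6$ for $j\ge1$.

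We now use upward induction, maintaining $\delta_j>0$ and $m_j\le2\delta_j$. Layer $0$ has error $O(\eta^6)$, so all claims hold there. For $j\ge1$, we have $E_j\le64\,\delta_{j-1}^6$. Thus $\delta_j=\delta_{j-1}^2+O(\delta_{j-1}^6)$ lies between $\frac12\delta_{j-1}^2$ and $2\delta_{j-1}^2$. It follows that $E_j\le512\,\delta_j^3$, and \eqref{eq.layer} gives $m_j\le2\delta_j$.

Finally, $2\delta_j\le(2\delta_{j-1})^2$ and $2\delta_0\le\frac12$ give the bound on $\delta_k$.
\end{proof}

\begin{theorem}\label{thm.three}
For every fixed set $V$ of at least three rationals, there is a constant $\epsilon>0$ such that the following problem is \FIXPa-complete: given an instance with utilities in $V$, find a vector within distance $\epsilon$ of the prices of some equilibrium. In particular, this problem is hard for PosSLP and Square Root Sum.
\end{theorem}

\begin{proof}
Membership follows from Theorem \ref{thm.known}. For hardness, assume $V=\{0,a,1\}$. We use the market above with $k=\kappa(N)+C$, for a large constant $C$. It has polynomial size. Fix an equilibrium.

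Let $x\in[0,1]^N$ be the point nearest to $(y_{i,k}/\delta_k)_i$. By Lemma \ref{lem.layers}, the two points are at distance $O(\delta_k^2)$, and
\[ |x_i-\clip_1(x_i+\delta_kP_i(x))|=O(\delta_k^2). \]
The function $t\mapsto|x_i-\clip_1(x_i+tP_i(x))|$ is concave for $t\ge0$ and vanishes at $0$. So its value at $t=1$ is $O(\delta_k)$. By Lemma \ref{lem.near}, there is a solution $x^*$ with $\|x-x^*\|<\frac14$.

Suppose that $x_i^*=1$. Then $y_{i,k}\ge\frac23\delta_k$. Assume inductively that $y_{i,j+1}\ge\frac23\delta_{j+1}$. The increment in the rule for $y_{i,j}$ is then
\[ 2y_{i,j+1}-\delta_{j+1}\ge\delta_{j+1}/3\ge\delta_j^2/6 , \]
which exceeds the error $O(\delta_j^3)$. So the rule can hold only if its argument is clipped to $\delta_j$. Hence $y_{i,j}=\delta_j+O(\delta_j^3)\ge\frac23\delta_j$. In the end, $y_{i,0}=\rho+O(\rho^3)$. Symmetrically, if $x^*_i=0$, then $y_{i,0}=O(\rho^3)$.

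Take $\epsilon=\rho/3$. Comparing the approximate price of the good $y_{i,0}$ with $L+\rho/2$, for each $i$, yields a sketch. Lemma \ref{lem.source} completes the proof.
\end{proof}

Theorem \ref{thm.height} and Lemma \ref{lem.layers} are compatible only because a number of small height can be very close to $0$ when its degree is large. This gives a quantitative form of irrationality.

\begin{corollary}
For every fixed set $V$ of three rationals, there are arbitrarily large instances with $n$ agents and utilities in $V$ in which the prices of every equilibrium generate a field of degree at least $2^{\Omega(n)}$ over $\Q$.
\end{corollary}

\begin{proof}
Implement only the rules for $\delta_0,\dots,\delta_k$, with $N=1$. All weights are bounded, so $n=\Theta(k)$. Suppose that some equilibrium prices generate a field $\F$ of finite degree. The equilibrium allocations for these prices form a nonempty polytope defined over $\F$. So there is an equilibrium over $\F$, and it is thrifty by Lemma \ref{lem.weighted}.

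Theorem \ref{thm.height} gives an equilibrium over $\F$ in which $\hgt(\delta_k)\le k^{O(1)}$. The proof of Lemma \ref{lem.layers} applies to it, so $0<\delta_k\le2^{-2^k}$. Since $\delta_k\ge e^{-[\F:\Q]\hgt(\delta_k)}$, we conclude that $[\F:\Q]\ge2^k/k^{O(1)}$.
\end{proof}

\section{Discussion}

For the Hylland-Zeckhauser scheme, intractability begins at three values and exact FIXP-completeness begins at four. The trivalued case shows that a natural equilibrium problem can be complete for \FIXPa\ without being complete for FIXP.

Two questions remain. First, Theorem \ref{thm.nothard} concerns SL reductions, the standard notion for FIXP. The class is also closed under reductions that recover the solution by an arbitrary algebraic circuit \cite{BHH}. Such circuits can increase heights exponentially, and we do not know whether the trivalued case is hard under them. Second, we have not shown that Theorem \ref{thm.four} holds when only the allocation is requested, as is the case for arbitrary utilities \cite{LTY}.

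\begin{thebibliography}{FHHH21}

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler.
\emph{Heights in Diophantine Geometry}. Cambridge University Press, 2006.

\bibitem[BHH21]{BHH}
E.~Batziou, K.~A. Hansen, and K.~H{\o}gh.
Strong approximate consensus halving and the Borsuk-Ulam theorem. arXiv:2103.04452, 2021.

\bibitem[BLXZ26]{BLXZ}
M.~Braverman, J.~Liu, E.~Xue, and C.~Zhou.
Hardness of approximate Hylland-Zeckhauser equilibria. arXiv:2606.00951, 2026.

\bibitem[BPR06]{BPR}
S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem[CCPY22]{CCPY}
T.~Chen, X.~Chen, B.~Peng, and M.~Yannakakis.
Computational hardness of the Hylland-Zeckhauser scheme. In \emph{SODA}, 2022. arXiv:2107.05746.

\bibitem[EHMS14]{EHMS}
K.~Etessami, K.~A. Hansen, P.~B. Miltersen, and T.~B. S{\o}rensen.
The complexity of approximating a trembling hand perfect equilibrium of a multi-player game in strategic form. In \emph{SAGT}, 2014.

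\bibitem[EY10]{EY}
K.~Etessami and M.~Yannakakis.
On the complexity of Nash equilibria and other fixed points. \emph{SIAM Journal on Computing}, 39(6):2531--2597, 2010.

\bibitem[FHHH21]{FHHH}
A.~Filos-Ratsikas, K.~A. Hansen, K.~H{\o}gh, and A.~Hollender.
FIXP-membership via convex optimization: Games, cakes, and markets. In \emph{FOCS}, 2021. arXiv:2111.06878.

\bibitem[HZ79]{HZ}
A.~Hylland and R.~Zeckhauser.
The efficient allocation of individuals to positions. \emph{Journal of Political Economy}, 87(2):293--314, 1979.

\bibitem[LTY26]{LTY}
Z.~Liu, Y.~Tao, and Y.~Yan.
Settling the complexity of Hylland--Zeckhauser equilibria. arXiv:2606.06317, 2026.

\bibitem[MS21]{MS}
T.~Miltzow and R.~F. Schmiermann.
On classifying continuous constraint satisfaction problems. In \emph{FOCS}, 2021. arXiv:2106.02397.

\bibitem[PSTV26]{PSTV}
I.~Panageas, A.~Shein, S.~Taherijam, and V.~V. Vazirani.
Exploring the tractability frontier of Hylland--Zeckhauser models. arXiv:2610.35848, 2026.

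\bibitem[VY25]{VY}
V.~V. Vazirani and M.~Yannakakis.
Computational complexity of the Hylland--Zeckhauser mechanism for one-sided matching markets. \emph{SIAM Journal on Computing}, 54(2):193--232, 2025. First version: arXiv:2004.01348, 2020.

\bibitem[YL26]{YL}
Y.~Yan and Z.~Liu.
Constant approximation for Hylland--Zeckhauser equilibria. 2026. An earlier version of \cite{LTY}.

\end{thebibliography}

\end{document}
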